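\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\uIsom}{\underline{\mathrm{Isom}}}
\DeclareMathOperator{\het}{ht}
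\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}

\title[Motivic change of variables for Artin stacks]{A short proof of the motivic change of variables formula for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Usatine proved a formula comparing the motivic measure of a variety with that of a smooth Artin stack mapping birationally to it. We give a short proof of their theorem in its full generality. The proof consists of a lemma on polynomial equations over a power series ring, a compactness argument, and a double count on a smooth chart.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X \to Y$ be a resolution of singularities. The change of variables formula of Kontsevich \cite{Kon} and Denef--Loeser \cite{DL} turns motivic integrals on $Y$ into motivic integrals on $X$. Yasuda \cite{Yas} extended it to the resolutions of quotient singularities by Deligne--Mumford stacks, and Satriano and Usatine \cite{SU21} allowed the source to be a smooth Artin stack $\cX$. Their formula underlies their later work on crepant resolutions of log-terminal singularities \cite{SU23a} and on the McKay correspondence \cite{SU26}.

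The proof in \cite{SU21} identifies the fibers of the maps on jets with stacky deformation spaces. It first establishes
\begin{enumerate}
\item a semicontinuity theorem for the hypercohomology of a complex along jets,
\item a description of the stabilizers of jets,
\item an estimate for the distance between two arcs of $\cX$ whose images in $Y$ are close, by successive approximation in Ext groups of the cotangent complex, and
\item a stratification of the relevant part of the jet stack by trivial gerbes.
\end{enumerate}
This is the only proof we know of. The extension to singular stacks in \cite{SU23b} is deduced from the smooth case, and the extension to positive characteristic in \cite{SU26} keeps the original argument and modifies the proof of (4).

In this paper we give a proof that uses no gerbes, no spectral sequences, and no deformation theory of stacks beyond the lifting property of smooth morphisms. It rests on two observations. First, weak forms of (2) and (3), with no explicit bounds, follow from a single compactness argument. Second, these weak forms suffice, because the fibers of the map on jets never have to be computed. We instead construct a \emph{scheme} that maps both to the jets of $\cX$ and to the jets of $Y$ with affine spaces as fibers.

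\begin{remark}
Several of our tools have precedents. Proposition \ref{propBall} is a relative of a result of Ein and Musta\c{t}\u{a} \cite[Section 4]{EM} on the fibers of the truncation from $n$-jets to $m$-jets for $n \leq 2m$; see also \cite{CS}. We need such a result with no upper bound on $n$. It is proved by the rescaling familiar from Hensel's lemma, a simple case of the linearization principle of Bruschek and Hauser \cite{BH}. Compactness of cylinders and piecewise sections of maps of jet schemes both appear in \cite{DL}. The computation of heights by Fitting ideals on a chart, which we redo in Section \ref{secHeights}, is due to Satriano and Usatine \cite[Section 3]{SU23a}. So is the fact that the stabilizers of high jets are vector groups \cite[Theorem 4.1]{SU21}, which reappears in Section \ref{secIsom}. No result of \cite{SU21} or its sequels is assumed.
\end{remark}

\subsection{Conventions}

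The ground field $k$ is algebraically closed of characteristic $0$. The letter $K$ denotes an arbitrary extension field of $k$, and $R = K\llbracket t \rrbracket$. As is customary when taking classes in the Grothendieck ring, algebraic spaces and Artin stacks are quasi-separated. For a subset $\cE$ of the space $|\cZ|$ of points of a stack, $\cE(K)$ is the groupoid of $K$-points lying in $\cE$, and $\overline{\cE}(K)$ is its set of isomorphism classes.

\subsection{Statement of the formula}

Given a morphism $\pi\colon \cX \to Y$, write $\sigma\colon \cX \to \cI_\cX$ for the identity section of the inertia stack. For an arc $\varphi\colon \Spec R \to \cX$, put
\[
	h_\sigma(\varphi) = \dim_K H^0(L\varphi^* L\sigma^* L_{\cI_\cX/\cX}), \qquad h_\pi(\varphi) = \dim_K H^0(L\varphi^* L_{\cX/Y}).
\]
These are the height functions called $\het^{(0)}_{L\sigma^*L_{\cI_\cX/\cX}}$ and $\het^{(0)}_{L_{\cX/Y}}$ in \cite{SU21}. The remaining notation is recalled in Section \ref{secPrelim}.

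\begin{theorem}[{Satriano--Usatine \cite[Theorem 1.3]{SU21}}]\label{thmMain}
Let $\pi\colon \cX \to Y$ be a morphism from an Artin stack to a scheme, both irreducible, of finite type over $k$, and of the same dimension $d$. Assume that $\cX$ is smooth, with affine geometric stabilizers and separated diagonal, and that $\pi$ restricts to an open immersion on an open substack $\cU$. Let $\cC \subset |\sL(\cX)|$ be a cylinder disjoint from $|\sL(\cX \setminus \cU)|$.
\begin{enumerate}[(a)]
\item On $\cC$, the function $h_\sigma - h_\pi$ is integer valued and constructible.
\item If $D \subset \sL(Y)$ is a cylinder and $\pi$ induces a bijection $\overline{\cC}(K) \to D(K)$ for every $K$, then
\[
	\mu_Y(D) = \int_\cC \bL^{h_\sigma - h_\pi} \, \diff\mu_\cX.
\]
\end{enumerate}
\end{theorem}

The notation $\pi, \cX, Y, \cU, \cC$ is fixed from now on. The hypothesis on $\cC$ says that each of its arcs sends the generic point of $\Spec R$ into $\cU$.

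\section{Arcs and jets of Artin stacks}\label{secPrelim}

In this section we recall the definitions and list the standard facts that we use; see \cite[Sections 2 and 3]{SU22} for the foundations. Let $\cZ$ be a finite type Artin stack over $k$. Its $n$th jet stack $\sL_n(\cZ)$ is the finite type Artin stack $A \mapsto \cZ(A[t]/(t^{n+1}))$, and has affine geometric stabilizers if $\cZ$ does. The $K$-points of $\sL(\cZ) = \varprojlim_n \sL_n(\cZ)$ are the arcs $\Spec R \to \cZ$. We write $\theta_n$ for truncation to $n$-jets, and abbreviate $\theta_n(\zeta)$ to $\zeta_n$. A constructible subset $\cE$ of a finite type stack with affine geometric stabilizers has a class $\e(\cE)$ in the completed Grothendieck ring of varieties $\widehat{\sM}_k$, and $\bL = \e(\bA^1_k)$.

\begin{definition}
A \emph{cylinder of level $n$} is the preimage in $|\sL(\cZ)|$ of a constructible subset of $|\sL_n(\cZ)|$. For $\cZ = \cX$ or $Y$, the \emph{measure} of a cylinder $\cE$ is
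\[
	\mu_\cZ(\cE) = \lim_{n \to \infty} \e(\theta_n(\cE))\,\bL^{-(n+1)d}.
\]
A function $f\colon \cC \to \Z$ is \emph{constructible} if its fibers are cylinders. In that case $\int_\cC \bL^f \diff\mu_\cX = \sum_j \bL^j \mu_\cX(f^{-1}(j))$.
\end{definition}

A \emph{chart} of $\cZ$ is a smooth morphism $V \to \cZ$ of constant relative dimension, with $V$ an affine scheme. Besides Chevalley's constructibility theorem, we use the following.

\begin{enumerate}
\item[(F1)] If $\cZ' \to \cZ$ is smooth and $\zeta$ is an arc or jet of $\cZ$ over $K$, then every lift to $\cZ'$ of a truncation of $\zeta$ extends to a lift of $\zeta$. In particular, jets of $\cX$ and of its charts extend to arcs. So if $\cC$ has level $\ell \leq n$, then $\theta_n(\cC)$ is constructible and each of its $K$-points extends to an object of $\cC(K)$.

\item[(F2)] Every $K$-point of $\cX$ lifts to a $K$-point of some chart \cite[Th\'eor\`eme 6.3]{LMB}. Every $K$-point of an algebraic space lifts to a $K$-point of some affine scheme \'etale over it \cite[Theorem II.6.4]{Knu}.

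\item[(F3)] Let $D \subset \sL(Y)$ be a cylinder containing no arc of the singular locus of $Y$. Then for $n \gg 0$, the map $D(K) \to \theta_n(D)(K)$ is surjective for every $K$. This is a consequence of \cite[Lemma 4.1]{DL}, the lemma on which the definition of $\mu_Y$ rests; see \cite[Lemma 7.5]{SU22} for this formulation.
\end{enumerate}

The next two lemmas are also standard. We include their proofs.

\begin{lemma}\label{lemCount}
Let $\cZ$ be a finite type stack with affine geometric stabilizers, let $\cE \subset |\cZ|$ be constructible, and let $T \to \cZ$ be a morphism from a finite type scheme with image in $\cE$. If for every $K$ the fiber over every object of $\cE(K)$ is isomorphic to $\bA^N_K$, then $\e(T) = \bL^N \e(\cE)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.5.9]{Kre}, on which the definition of $\e$ is based, $\cE$ is a finite disjoint union of locally closed substacks $[Z/\GL_j]$ with $Z$ an algebraic space. We may treat one of these at a time. Base change to $Z$ multiplies both sides by the unit $\e(\GL_j)$, so we may assume that $\cZ = Z$ and $\cE = |Z|$. Stratifying again, we may assume that $Z$ is an integral scheme. The isomorphism of the generic fiber with $\bA^N$ spreads out over a dense open subset, and Noetherian induction finishes the proof.
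\end{proof}

\begin{lemma}\label{lemCompact}
Let $\cZ$ be a finite type stack. For $n \geq n_0$, let $E_n \subset |\sL_n(\cZ)|$ be constructible sets such that $E_{n+1}$ truncates into $E_n$. If no arc $\zeta$ of $\cZ$ satisfies $\zeta_n \in E_n$ for all $n \geq n_0$, then $E_n = \emptyset$ for $n \gg 0$.
\end{lemma}

\begin{proof}
By (F1), a surjective chart is surjective on jets, so we may assume that $\cZ$ is an affine scheme. In the constructible topology, the $E_n$ form an inverse system of compact Hausdorff spaces. If all are nonempty, there is a compatible sequence of points $z_n \in E_n$. These define an arc over the union of their residue fields, contrary to assumption. So some $E_n$ is empty, and then so are all later ones.
\end{proof}

\section{Jets near a section}

This section contains the local computation on which the paper is based. Let $W$ be an algebraic space of finite type over $R$, and let $w \in W(R)$.

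\begin{definition}
We call $w$ \emph{generically smooth of dimension $r$} if $W \to \Spec R$ is smooth of relative dimension $r$ at the image under $w$ of the generic point. Its \emph{defect} is then the length of the torsion submodule of $w^*\Omega_{W/R}$; this is N\'eron's defect of smoothness \cite[Section 3.3]{BLR}. For $0 \leq m \leq n$, let $B_{m,n}(W,w)$ be the functor on $K$-algebras
\[
	A \longmapsto \{\, w' \in \Hom_R(\Spec A[t]/(t^{n+1}), W) \ :\ w' \equiv w \bmod t^{m+1} \,\}.
\]
\end{definition}

\begin{proposition}\label{propBall}
Let $w$ be generically smooth of dimension $r$ and defect $c$. If $m \geq c$ and $n \geq m + c$, then
\[
	B_{m,n}(W,w) \cong \bA_K^{r(n-m)+c}.
\]
\end{proposition}

\begin{proof}
Passing to an \'etale neighborhood of $w$ changes nothing. So by (F2) and (F1) we may assume that $W = \Spec R[x_1, \dots, x_M]/(F_1, \dots, F_N)$ and that $w$ is the origin. The Jacobian matrix at the origin presents $w^*\Omega_{W/R}$, and has rank $q = M - r$. Putting it in Smith normal form by linear changes of the $x_i$ and of the $F_i$, we get
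\[
	F_i \equiv t^{c_i}x_i \quad (i \leq q), \qquad F_j \equiv 0 \quad (j > q) \qquad \text{modulo } (x_1, \dots, x_M)^2,
\]
where $c_1 + \dots + c_q = c$.

Substitute $x = t^{m+1}y$, and work in $\Lambda = K[y_1, \dots, y_M]\llbracket t \rrbracket$. Terms of degree at least two in $x$ become divisible by $t^{2m+2}$. Since $m \geq c_i$, it follows that
\[
	F_i = t^{m+1+c_i}z_i \quad \text{with } z_i \equiv y_i \bmod t \qquad (i \leq q).
\]
Put $z_i = y_i$ for $i > q$. The substitution $y \mapsto z$ is the identity modulo $t$, so it is an automorphism of $\Lambda$. In particular, $\mathfrak p = (z_1, \dots, z_q)$ is a prime ideal not containing $t$.

We claim that the $F_j$ with $j > q$ lie in $(F_1, \dots, F_q)\Lambda$. The scheme defined by $F_1, \dots, F_q$ contains $W$, and both are smooth of dimension $r$ at the origin of the generic fiber. Hence they agree near that point, so $gF_j \in (F_1, \dots, F_q)$ for some $g \in R[x]$ with $g(0) \neq 0$. The $z_i$ vanish at $y = 0$, so $g \notin \mathfrak p$, and therefore $F_j \in \mathfrak p$. As $F_j$ is divisible by $t^{2m+2}$, we get $F_j \in t^{2m+2}\mathfrak p \subset (F_1, \dots, F_q)\Lambda$, as claimed.

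Now a tuple $x \in (A[t]/(t^{n+1}))^M$ divisible by $t^{m+1}$ is the same as a tuple $y \in (A[t]/(t^{n-m}))^M$, and hence the same as a tuple $z \in (A[t]/(t^{n-m}))^M$. By the claim, it lies on $W$ exactly when $t^{c_i}z_i = 0$ in $A[t]/(t^{n-m})$ for all $i \leq q$. This leaves $c_i$ free coefficients in $z_i$ for $i \leq q$, and $n-m$ free coefficients in each of the other $r$ coordinates.
\end{proof}

\section{Height functions as defects}\label{secHeights}

For integers $\alpha, \beta \geq 0$, let $\cC^{\alpha,\beta} \subset \cC$ be the set where $h_\sigma = \alpha$ and $h_\pi = \beta$. Our aim in this section is the following proposition, which implies Theorem \ref{thmMain}(a).

\begin{proposition}\label{propConstructible}
The functions $h_\sigma$ and $h_\pi$ are bounded on $\cC$, and each $\cC^{\alpha,\beta}$ is a cylinder.
\end{proposition}

We first interpret both heights as defects.

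\begin{lemma}\label{lemHeights}
Let $\varphi \in \cC(K)$.
\begin{enumerate}[(a)]
\item The group space $G_\varphi = \cI_\cX \times_{\cX} \Spec R$ is separated over $R$, with trivial generic fiber. Its identity section $1$ is generically smooth of dimension $0$ and defect $h_\sigma(\varphi)$.
\item Suppose that $\varphi = pv$, where $p\colon V \to \cX$ is a chart of relative dimension $r$ and $v \in V(R)$. Let $W_\varphi = V \times_{Y, \pi\varphi} \Spec R$. Then the section $v$ of $W_\varphi$ is generically smooth of dimension $r$ and defect $h_\pi(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cotangent complex of a representable morphism lives in degrees $\leq 0$, and its $H^0$ is the sheaf $\Omega$ of differentials. So $H^0$ of any derived pullback of it is the ordinary pullback of $\Omega$.

(a) The diagonal of $\cX$ is separated and $\cU$ is a scheme, which gives the first sentence. Hence $H^0(L\varphi^*L\sigma^*L_{\cI_\cX/\cX}) = \varphi^*\sigma^*\Omega_{\cI_\cX/\cX} = 1^*\Omega_{G_\varphi/R}$ is a torsion module, which gives the second.

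(b) On $p^{-1}(\cU)$, the map $V \to Y$ is smooth of relative dimension $r$. The complex $L_{V/\cX} = \Omega_{V/\cX}$ is a vector bundle, so the transitivity triangle of $V \to \cX \to Y$ yields an exact sequence
\[
	0 \to H^0(L\varphi^*L_{\cX/Y}) \to v^*\Omega_{V/Y} \to v^*\Omega_{V/\cX}.
\]
The last module is free, and the last map is an isomorphism after inverting $t$. So the first module is the torsion submodule of $v^*\Omega_{V/Y} = v^*\Omega_{W_\varphi/R}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propConstructible}]
Choose a surjective chart $p\colon V \to \cX$, of relative dimension $r$. For a finitely generated $R$-module of rank $i$, the order of the $i$th Fitting ideal is the length of the torsion. So if $(h,J)$ is either of the pairs
\[
	\bigl(h_\sigma,\ \Fitt_0(p^*\sigma^*\Omega_{\cI_\cX/\cX})\bigr), \qquad \bigl(h_\pi,\ \Fitt_r(\Omega_{V/Y})\bigr),
\]
then Lemma \ref{lemHeights} gives $h(pv) = \ord_J(v) < \infty$ whenever $pv \in \cC$. Let $Z \subset V$ be the subscheme defined by $J$, and let $Z_n$ be the image of $\sL_n(Z)$ in $|\sL_n(\cX)|$, a constructible set. By (F1),
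\[
	\{\varphi \in \cC : h(\varphi) > n\} = \cC \cap \theta_n^{-1}(Z_n).
\]
These sets are therefore cylinders. They are empty for $n \gg 0$, by Lemma \ref{lemCompact} applied to $E_n = \theta_n(\cC) \cap Z_n$. Both assertions follow.
\end{proof}

\section{Isomorphisms between jets}\label{secIsom}

From here on, let $D$ be as in Theorem \ref{thmMain}(b). Using Proposition \ref{propConstructible}, fix $\ell \geq 0$ such that $h_\sigma, h_\pi \leq \ell$ on $\cC$ and every $\cC^{\alpha,\beta}$ has level $\ell$. For $K$-points of a jet stack, $\uAut$ and $\uIsom$ denote the spaces over $K$ of automorphisms and isomorphisms in that stack. This section proves the following.

\begin{proposition}\label{propIsom}
There is an $m \geq \ell$ such that the following holds for all $n \gg 0$ and every $K$. If $\varphi, \varphi' \in \cC(K)$ satisfy $\pi\varphi_n = \pi\varphi'_n$, then
\[
	\uIsom(\varphi_m, \varphi'_m) \cong \bA_K^{h_\sigma(\varphi)},
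\]
and the truncation $\uIsom(\varphi_m, \varphi'_m) \to \uIsom(\varphi_0, \varphi'_0)$ factors through a $K$-point.
\end{proposition}

An arc in $\cC$ is determined by its image in $Y$ and has no nontrivial automorphisms. We begin by showing that both facts are approximately true for jets.

\begin{lemma}\label{lemUniform}
Let $i \geq 0$. For all $j \gg 0$, the following hold for every $K$ and all $\varphi, \varphi' \in \cC(K)$.
\begin{enumerate}[(a)]
\item If $\pi\varphi_j = \pi\varphi'_j$, then $\varphi_i$ and $\varphi'_i$ are isomorphic over an extension of $K$.
\item Every automorphism of $\varphi_j$ truncates to the identity of $\varphi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\colon \cX \to \cZ$ be the diagonal $\cX \to \cX \times_Y \cX$ in case (a), and $\sigma\colon \cX \to \cI_\cX$ in case (b). For $j \geq \max(i,\ell)$, let $E_j \subset |\sL_j(\cZ)|$ consist of the jets whose projections to $\cX$ lie in $\theta_j(\cC)$, and whose $i$th truncation is not in the image of $|\sL_i(\delta)|$. These sets are constructible, and it suffices to show that they are empty for $j \gg 0$.

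By Lemma \ref{lemCompact}, we need only check that an arc of $\cZ$ whose projections lie in $\cC$ factors through $\delta$. In case (a), this is the injectivity of $\overline{\cC}(K) \to D(K)$. In case (b), it says that $G_\varphi(R)$ is trivial, which holds because $G_\varphi$ is separated with trivial generic fiber.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propIsom}]
Choose $m \geq 2\ell$ such that Lemma \ref{lemUniform}(b) holds for $(i,j) = (\ell,m)$. Let $n$ be so large that Lemma \ref{lemUniform}(a) holds for $(i,j) = (m,n)$. Put $\alpha = h_\sigma(\varphi)$, and consider the closed subgroups
\[
	B_{m-\ell,m}(G_\varphi,1) \ \subset\ B_{\ell,m}(G_\varphi,1) \ \subset\ \uAut(\varphi_m).
\]
By Lemma \ref{lemHeights}(a) and Proposition \ref{propBall}, the first two are both isomorphic to $\bA_K^\alpha$, so they are equal. By the choice of $m$, the second contains every field-valued point of the third. Algebraic groups in characteristic $0$ are reduced, so all three are equal.

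The ideal $I = (t^{m-\ell+1})/(t^{m+1})$ has square zero, so the first group is the vector group attached to $\Hom_R(1^*\Omega_{G_\varphi/R}, I)$. (The group law is addition because the differential of multiplication at the identity is the sum.) Thus $\uAut(\varphi_m) \cong \bG_{a,K}^\alpha$.

By the choice of $n$, the space $\uIsom(\varphi_m, \varphi'_m)$ is nonempty. It is therefore a $\bG_{a,K}^\alpha$-torsor over $K$, so it has a $K$-point $\iota$ and equals $\iota \circ B_{\ell,m}(G_\varphi,1)$. This is an affine space of dimension $\alpha$, all of whose points agree with $\iota$ modulo $t$.
\end{proof}

\section{The double count}

We now prove Theorem \ref{thmMain}(b). Fix $m$ as in Proposition \ref{propIsom}, and let $n \geq m + \ell$ be large enough for that proposition and for (F3). The latter applies because every arc in $D$ sends the generic point into the smooth open subscheme $\pi(\cU)$.

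Let $D_n^{\alpha,\beta} \subset \sL_n(Y)$ be the image of $\theta_n(\cC^{\alpha,\beta})$. These constructible sets cover $\theta_n(D)$. They are disjoint: by Proposition \ref{propIsom}, two arcs in $\cC(K)$ with the same image in $\sL_n(Y)$ have isomorphic $m$-jets, and hence the same heights. For a subset $S$ of $\sL_n(Y)$, let $\cC_S$ be the set of points of $\theta_n(\cC)$ that map into $S$.

\begin{proposition}\label{propGeneric}
Let $S$ be an integral locally closed subscheme of $\sL_n(Y)$ contained in $D_n^{\alpha,\beta}$. After replacing $S$ by a dense open subscheme,
\[
	\e(S) = \bL^{\alpha-\beta}\e(\cC_S).
\]
\end{proposition}

\begin{proof}
By (F3) and the surjectivity of $\overline{\cC}(K) \to D(K)$, the generic point of $S$ lifts to an arc in $\cC$ defined over the function field of $S$. By (F2) and (F1), this arc lifts over the same field to a chart $p\colon V \to \cX$, say of relative dimension $r$. We spread out the $n$-jet of the lift. After shrinking $S$, this gives a section
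\[
	s\colon S \to \sL_n(V)
\]
of $\sL_n(\pi p)$ over $S$, whose image maps into the constructible set $\theta_n(\cC^{\alpha,\beta})$. Let $T$ be the subscheme of $\sL_n(V)$ consisting of the jets over $S$ that agree with this section modulo $t^{m+1}$:
\[
	T = \{\, x \in \sL_n(V) \ :\ \pi p x \in S, \ \ x_m = s(\pi p x)_m \,\}.
\]
Since $m \geq \ell$, the map $T \to \sL_n(\cX)$ has image in $\cC_S$. We compute the fibers of the two maps
\[
	S \longleftarrow T \longrightarrow \sL_n(\cX).
\]
Given $y \in S(K)$, extend $s(y)$ to an arc $v \in V(R)$ and put $\varphi = pv$. Then $\varphi \in \cC^{\alpha,\beta}(K)$ and $\pi\varphi_n = y$.

\emph{Fibers over $S$.} By definition, the fiber of $T$ over $y$ is $B_{m,n}(W_\varphi, v)$. By Lemma \ref{lemHeights}(b) and Proposition \ref{propBall}, it is an affine space of dimension $r(n-m) + \beta$.

\emph{Fibers over $\cC_S$.} By (F1), a $K$-point of $\cC_S$ above $y$ has the form $\varphi'_n$ with $\varphi' \in \cC(K)$. The algebraic space $P = V \times_{\cX,\varphi'} \Spec R$ is smooth of relative dimension $r$ over $R$. Let $P_j$ be the functor $A \mapsto \Hom_R(\Spec A[t]/(t^{j+1}), P)$. Its points are the pairs $(x,\iota)$, where $x$ is a $j$-jet of $V$ and $\iota$ is an isomorphism from $px$ to $\varphi'_j$.

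Every $(x,\iota) \in P_n$ satisfies $\pi p x = y$. So the fiber of $T$ over $\varphi'_n$ is the locus in $P_n$ where $x_m = v_m$. That is, it is the preimage under $P_n \to P_m$ of
\[
	H = \{(x,\iota) \in P_m : x = v_m\} = \uIsom(\varphi_m, \varphi'_m).
\]
By Proposition \ref{propIsom}, $H$ is isomorphic to $\bA_K^\alpha$ and lies over a single point $u \in P_0(K)$. By (F2) we can choose \'etale coordinates on $P$ at $u$. They identify the part of $P_n \to P_m$ over $u$ with a coordinate projection $\bA_K^{rn} \to \bA_K^{rm}$. The fiber is therefore $H \times \bA_K^{r(n-m)}$, an affine space of dimension $r(n-m) + \alpha$.

Applying Lemma \ref{lemCount} to both maps gives
\[
	\bL^{r(n-m)+\beta}\e(S) = \e(T) = \bL^{r(n-m)+\alpha}\e(\cC_S). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(b)]
By Noetherian induction, $D_n^{\alpha,\beta}$ is a finite disjoint union of subschemes $S$ satisfying the equality in Proposition \ref{propGeneric}. The corresponding sets $\cC_S$ partition $\theta_n(\cC^{\alpha,\beta})$. Summing over these pieces and over the finitely many pairs $(\alpha,\beta)$ that occur, we obtain
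\[
	\e(\theta_n(D)) = \sum_{\alpha,\beta} \bL^{\alpha-\beta}\,\e(\theta_n(\cC^{\alpha,\beta}))
\]
for all $n \gg 0$. Multiplying by $\bL^{-(n+1)d}$ and passing to the limit gives
\[
	\mu_Y(D) = \sum_{\alpha,\beta} \bL^{\alpha-\beta}\mu_\cX(\cC^{\alpha,\beta}) = \int_\cC \bL^{h_\sigma - h_\pi}\,\diff\mu_\cX. \qedhere
\]
\end{proof}

\end{document}
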